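\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Lam}{\mathscr{L}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\Info}{\mathsf{I}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Harmonic measures and the Weyl chamber flow]{Harmonic Measures and the Weyl Chamber Flow on Foliated Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lam$ be a lamination by quotients of a symmetric space $G/K$ of noncompact type, and let $\hat\Lam$ be the associated lamination by $G$-orbits. A harmonic measure on $\Lam$ is known to have exactly one lift to $\hat\Lam$ invariant under a minimal parabolic subgroup $MAN$. We show that, for split $G$, horospherical invariance need not be assumed: every lift invariant under the Weyl chamber flow $A$ is a sum of Weyl group translates of $AN$-invariant measures. For laminations by hyperbolic surfaces, every finite measure invariant under the geodesic flow and the flip is determined by its projection. For arbitrary $G$, the projection is injective on the measures invariant under $MN$ and one generic element of $A$. An example shows that this element cannot be omitted.
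\end{abstract}
\maketitle

\section*{Introduction}

Let $\Lam$ be a lamination of a space $X$ whose leaves are complete quotients of a fixed symmetric space $G/K$ of noncompact type. Over $X$ lies a principal $K$-bundle $\pi:\hat\Lam\to\Lam$, foliated by the orbits of a locally free action of $G$. A measure $\nu$ on $\hat\Lam$ is called a \emph{lift} of $\pi_*\nu$. We consider only finite measures, and we do not require $X$ to be compact.

Connell and Mart\'inez \cite{CM} proved, for compact $X$, that $\pi_*$ is a bijection from the measures invariant under a minimal parabolic subgroup $B=MAN$ onto the harmonic measures. We write $\hat\mu$ for the $B$-invariant lift of a harmonic measure $\mu$. When $G$ is split, $M$ is finite, and their theorem characterizes $\hat\mu$ through the Weyl chamber flow $A$ together with the horospherical action of $N$.

We ask how much of this invariance has to be assumed. If $W$ denotes the Weyl group, then all the measures $w\hat\mu$, $w\in W$, are $A$-invariant lifts of $\mu$. Our main result says that in the split case this is the only ambiguity.

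\begin{main}\label{thm:main}
Suppose that $G$ is split. Let $\mu$ be a harmonic measure on $\Lam$ and let $\nu$ be an $A$-invariant lift of $\mu$. Then $\nu=\sum_{w\in W}\nu_w$, where $\nu_w$ is a measure invariant under $wANw^{-1}$. In particular:
\begin{enumerate}
\item if $\mu$ is ergodic, its $MA$-invariant lifts are exactly the convex combinations of the measures $w\hat\mu$;
\item $\mu$ has exactly one lift invariant under the normalizer of $A$, namely $|W|^{-1}\sum_w w\hat\mu$.
\end{enumerate}
\end{main}

For hyperbolic surfaces and their products, the projection does not even have to be harmonic.

\begin{main}\label{thm:surf}
If $G=\PSL(2,\R)^r$, then $\pi_*$ is injective on the measures invariant under the normalizer of $A$.
\end{main}

For $r=1$ these are the measures on $T^1\Lam$ invariant under the geodesic flow and the flip $v\mapsto -v$. For instance, a geodesic current on a closed hyperbolic surface is determined by the measure it induces on the surface. To our knowledge this special case is already new.

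One may instead keep $N$ and weaken the invariance under $A$, and here $G$ can be arbitrary. Let $\rho$ be half the sum of the positive roots, with multiplicities. Call a subgroup $A'<A$ \emph{nonresonant} if there is no $w\neq1$ in $W$ for which $\rho-w\rho$ and $\rho-w^{-1}\rho$ both vanish on $\log A'$. The group generated by a single element is nonresonant as soon as that element avoids finitely many hyperplanes, none of which meets the open positive chamber.

\begin{main}\label{thm:horo}
For any $G$ and any nonresonant $A'<A$, the map $\pi_*$ is injective on the $MA'N$-invariant measures. In particular, $\hat\mu$ is the only $MA'N$-invariant lift of a harmonic measure $\mu$. The last assertion fails for some compact lamination when $G=\PSL(2,\R)$ and $A'$ is trivial.
\end{main}

\begin{remark}
For surfaces, the theorem of \cite{CM} is due to Mart\'inez \cite{Ma} and Bakhtin--Mart\'inez \cite{BM}. Alvarez \cite{Al} proved a version for leaves of variable negative curvature, and the formulation for stationary measures goes back to Furstenberg \cite{Fu}. All these results prescribe the measure along the horospheres.

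The closest predecessor of Theorems \ref{thm:main} and \ref{thm:surf} is a recent theorem of Han \cite{Han}. On a complete oriented surface of finite area with ergodic geodesic flow, the Liouville measure is the only invariant lift of the area. This settles a conjecture of Katok, Knieper and Weiss \cite{KKW} in dimension two, and it allows variable curvature, which we do not treat. The use of the flip and of complex analysis in Section \ref{sec:surf} follows Han's example. His proof rests on the ergodicity of the Liouville measure and on the uniformity of the projection; we use the F.~and M.~Riesz theorem in their place. Proposition \ref{prop:ineq} is a foliated, higher rank relative of the entropy bound in \cite[Theorem 1.3]{Han}. The other main ingredient in higher rank is the high entropy method of Einsiedler and Katok \cite{EK1,EK2}.
\end{remark}

We have not been able to decide whether Theorem \ref{thm:main} holds for $MA$-invariant lifts when $G$ is not split. That statement would include the conjecture of \cite{KKW} for closed hyperbolic manifolds of dimension at least three, which is open \cite{Han}.

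Sections \ref{sec:group} and \ref{sec:lam} fix notation and recall the results we quote. Theorem \ref{thm:surf} is proved in Section \ref{sec:surf}, Theorem \ref{thm:main} in Section \ref{sec:main}, and the positive part of Theorem \ref{thm:horo} in Section \ref{sec:horo}. Section \ref{sec:app} treats holonomy invariant measures and gives the counterexample.

\section{The group $G$ and its root subgroups}\label{sec:group}

Let $G$ be a connected semisimple Lie group with trivial center and no compact factors. Fix a Cartan involution $\theta$ and a compatible Iwasawa decomposition $G=KAN$, and write $g=k(g)e^{h(g)}n(g)$ with $h(g)\in\mf a$. Let $\Sigma\supset\Sigma^+\supset\Pi$ be the roots, the positive roots and the simple roots, and put $\bar N=\theta N$. The centralizer and normalizer of $A$ in $K$ are $M$ and $M'$, so that $W=M'/M$. The Haar probability measure of a compact group $C$ is denoted by $m_C$.

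For $J\subset\Pi$ let $L_JU_J$ be the standard parabolic subgroup whose Levi factor $L_J$ has simple roots $J$, and put $\bar U_J=\theta U_J$. Then $L_J=G_JMA^J$, where $G_J$ is connected and semisimple and $A^J=\exp\bigcap_{\gamma\in J}\ker\gamma$. Let $K_J=K\cap G_J$, and let $\rho_J$ and $W_J$ be the half sum of positive roots and the Weyl group of $G_J$. For a right $K_JM$-invariant function $\varphi$ and a suitable Haar measure on $\bar U_J$,
\begin{equation}\label{eq:K}
\int_K\varphi(k)\,dk=\int_{\bar U_J}\varphi(k(\bar u))\,e^{-2(\rho-\rho_J)(h(\bar u))}\,d\bar u;
\end{equation}
see \cite[Chapter V]{Kn}. By the Gindikin--Karpelevich formula \cite[Chapter IV, \S6]{He}, the integral
\[
c^J(\lambda)=\int_{\bar U_J}e^{-(\lambda+\rho)(h(\bar u))}\,d\bar u
\]
converges absolutely and is nonzero whenever $\operatorname{Re}\lambda(\alpha^\vee)>0$ for all $\alpha\in\Sigma^+\setminus\spn J$.

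The group $G$ is \emph{split} if $M$ is finite. In that case $\Sigma$ is reduced, the root spaces are lines $\R X_\alpha$, and
\begin{equation}\label{eq:GK}
c^J(\lambda)=\text{const}\cdot\prod_{\alpha\in\Sigma^+\setminus\spn J}
\frac{\Gamma(\lambda(\alpha^\vee)/2)}{\Gamma((\lambda(\alpha^\vee)+1)/2)} .
\end{equation}
We normalize so that $X_{-\alpha}=-\theta X_\alpha$. The vectors $X_\alpha-X_{-\alpha}$, $\alpha>0$, then form a basis of $\mf k$. Put $u_\alpha(t)=\exp(tX_\alpha)$ and $N_\alpha=u_\alpha(\R)$. For $\gamma\in\Pi$ the group $G_\gamma=K_\gamma A_\gamma N_\gamma$ is a quotient of $\SL(2,\R)$, and $w_\gamma\in K_\gamma$ represents the reflection in $\gamma$. We call $J\subset\Pi$ \emph{orthogonal} if its elements are mutually orthogonal. For such $J$ the groups $G_\gamma$, $\gamma\in J$, commute, and $U_J$ contains $[N,N]$.

\section{Laminations and harmonic measures}\label{sec:lam}

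We use the construction of $\hat\Lam$ in \cite[Section 2]{CM}, and denote its total space by $Y$. It is convenient to let $G$ act on the left, so that $X=K\backslash Y$. Measures are finite, and they are nonnegative unless called signed. For a signed measure $p$ on $G$ put $p*\nu=\int g\nu\,dp(g)$. We identify measures on $X$ with $K$-invariant measures on $Y$, so that
\[
\pi_*\nu=m_K*\nu .
\]

\subsection{Harmonic measures}
A measure $\mu$ on $X$ is \emph{harmonic} if it is invariant under the leafwise heat diffusion. This means that $p_t*\mu=\mu$ for all $t>0$, where $p_t$ is the heat kernel of $G/K$, viewed as a $K$-bi-invariant probability measure on $G$. For compact $X$ it is equivalent to $\Delta_\Lam\mu=0$ \cite{Ga,Ca}. A harmonic measure is \emph{ergodic} if it is not a sum of two nonproportional harmonic measures. We use the known correspondence in the following form.

\begin{theorem}[\cite{Fu}; see also \cite{NZ,CM}]\label{thm:F}
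Let a connected semisimple Lie group with finite center act continuously on a compact metrizable space. Let $p$ be a $K$-bi-invariant probability measure on the group with continuous positive density. Then $\nu\mapsto m_K*\nu$ is a bijection from the $B$-invariant measures onto the measures $\mu$ with $p*\mu=\mu$.
\end{theorem}

The same holds for signed measures, since the total variation of a $B$-invariant or $p$-stationary signed measure is again of that kind. A harmonic measure $\mu$ is the average of the translates $g\hat\mu$ over $G/B$ with respect to a smooth measure. Hence
\begin{equation}\label{eq:harnack}
g\mu\le C\mu\quad\text{for all $g$ in a given compact subset of $G$.}
\end{equation}
We also use Mautner's lemma: if a measure is invariant under a one-parameter subgroup of $A$ and under a unipotent group which that subgroup expands, then every $L^2$ function invariant under the former is invariant under the latter.

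\subsection{Reduction to the compact case}\label{ss:cpt}
A standard Borel $G$-space embeds equivariantly in a compact metrizable $G$-space $Y_1$ \cite{Va}. Choose a torsion-free cocompact lattice $\Lambda<G$. Replace $Y$ by $Y_1\times G/\Lambda$, and each measure by its product with the Haar probability measure of $G/\Lambda$. This preserves our hypotheses, and the conclusions descend to $Y$. So we assume from now on that $Y$ is compact and metrizable and that $G$ acts continuously and locally freely.

\section{Proof of Theorem \ref{thm:surf}}\label{sec:surf}

\subsection{Measures on chords}
Let $\T$ be the unit circle.

\begin{lemma}\label{lem:chord}
Let $\phi$ be a real signed measure on $\T^2$ which is invariant under $(\xi,\zeta)\mapsto(\zeta,\xi)$. Suppose that
\[
\int_{\T^2}\int_0^1P\big((1-s)\xi+s\zeta\big)\,ds\,d\phi(\xi,\zeta)=0
\]
for every continuous function $P$ on the closed unit disk. Then $|\phi|(E\times E)=0$ for every Borel set $E\subset\T$ of length zero.
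\end{lemma}

\begin{proof}
For small complex $u,v$, the function $\ell(x)=1+uv-ux-v\bar x$ is affine over $\R$ and has no zero on the disk. On $\T$ it equals $(1-ux)(1-v\bar x)$. Therefore
\[
\int_0^1\frac{ds}{\ell((1-s)\xi+s\zeta)^2}=\frac1{\ell(\xi)\ell(\zeta)}=\sum_{p,q\ge0}u^pv^qf_p\bar f_q,
\qquad f_p=\frac{\xi^{p+1}-\zeta^{p+1}}{\xi-\zeta}.
\]
So $\int f_p\bar f_q\,d\phi=0$ for all $p,q\ge0$.

Put $T_{p,q}=\xi^p\bar\zeta^q+\zeta^p\bar\xi^q$. For $p,q\ge-1$ we have
\[
|\xi-\zeta|^2f_p\bar f_q=\xi^{p-q}+\zeta^{p-q}-T_{p+1,q+1}.
\]
Also $T_{p+1,q+1}-2T_{p,q}+T_{p-1,q-1}=-|\xi-\zeta|^2T_{p,q}$. Taking second differences gives
\[
T_{p,q}=f_p\bar f_q-2f_{p-1}\bar f_{q-1}+f_{p-2}\bar f_{q-2}\qquad(p,q\ge1),
\]
where $f_{-1}=0$. By the symmetry of $\phi$, it follows that $\int\xi^p\bar\zeta^q\,d\phi=0$ for all $p,q\ge1$.

Fix $q\ge1$. The first marginal of $\bar\zeta^q\phi$ annihilates $\xi^p$ for all $p\ge1$. By the F.~and M.~Riesz theorem it is absolutely continuous. Thus $\int_{E'\times\T}\bar\zeta^q\,d\phi=0$ for every Borel set $E'\subset E$. Since $\phi$ is real, the same holds for $q\le-1$. Hence $\phi(E'\times\cdot\,)$ is a multiple of arc length, and $\phi$ vanishes on all Borel rectangles in $E\times E$.
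\end{proof}

\subsection{Actions of $\SL(2,\R)$}\label{ss:sl2}
In this subsection $G=\SL(2,\R)$, acting continuously on a compact metrizable space $Y$. Let $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$, let $N$ be upper triangular, and let $w\in K$ be the rotation by $\pi/2$. Put $B=\pm AN$ and $\bar B=wBw^{-1}$.

Let $Z$ be the Borel set of points $y$ for which the weak limit
\[
\eta_y=\lim_{T\to\infty}\frac1T\int_0^T\delta_{a_ty}\,dt
\]
exists and is \emph{not} $N$-invariant. Since $a_t$ contracts $\bar N$, the set $Z$ is $\bar B$-invariant. Put $Z^*=Z\cap wZ$. The next lemma is a variant of an observation of Chaika and Eskin \cite{CE}.

\begin{lemma}\label{lem:null}
For every $z\in Y$, the set $E_z=\{\bar Bg:gz\in Z\}$ has length zero in the circle $\bar B\backslash G$.
\end{lemma}

\begin{proof}
It suffices to show that $E=\{n\in N:nz\in Z\}$ is null. For a bounded Borel set $E'\subset E$,
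\[
\int_{E'}\eta_{nz}\,dn=\lim_{T\to\infty}\frac1T\int_0^T\int_{E'}\delta_{a_tnz}\,dn\,dt .
\]
Applying $n_0\in N$ to the inner integral has the effect of translating $E'$ by $a_{-t}n_0a_t$, which tends to the identity. Translation is continuous on $L^1(N)$, so the limit is $N$-invariant. As $E'$ is arbitrary, $\eta_{nz}$ is $N$-invariant for almost every $n\in E$. So $E$ is null.
\end{proof}

\begin{proposition}\label{prop:sl2}
Let $\sigma$ be a signed measure on $Y$ invariant under $A$ and $w$. If $m_K*\sigma=0$, then $\sigma=0$.
\end{proposition}

\begin{proof}
Identify $K\backslash G$ with the Klein model of the hyperbolic plane. Put $\omega(g)=1-|x|^2$, where $x=Kg$. This function is integrable on $G$. Consider the signed Radon measure
\[
\tilde\sigma=\int_G\delta_g\otimes g^{-1}\sigma\,dg
\]
on $G\times Y$, and let $\tau$ be the $Y$-marginal of the finite measure $\omega|\tilde\sigma|$. We disintegrate
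\[
\tilde\sigma=\int\sigma_z\otimes\delta_z\,d\tau(z),\qquad
|\tilde\sigma|=\int|\sigma_z|\otimes\delta_z\,d\tau(z),\qquad\int\omega\,d|\sigma_z|=1 .
\]
The measure $\tilde\sigma$ is invariant under left multiplication by $A$ and $w$ in the first variable, and its image in $(K\backslash G)\times Y$ vanishes. So for $\tau$-almost every $z$, the measure $\sigma_z$ is left invariant under $A$ and $w$ and has zero image in the disk.

Fix such a $z$. The geodesic $t\mapsto Ka_tg$ has endpoints $\bar Bg$ and $\bar Bwg$. Thus $\sigma_z$ is the product of arc length with a symmetric signed measure $C_z$ on the pairs of distinct points $(\xi,\zeta)\in\T^2$. On the chord $x_s=(1-s)\xi+s\zeta$, hyperbolic arc length is $ds/(2s(1-s))$, and $\omega=s(1-s)|\xi-\zeta|^2$. Hence the integral of $\omega P$ along this geodesic is
\[
\tfrac12|\xi-\zeta|^2\int_0^1P(x_s)\,ds .
\]
It follows that $\phi=|\xi-\zeta|^2C_z$ is finite and satisfies the hypotheses of Lemma \ref{lem:chord}. By Lemma \ref{lem:null}, $|C_z|(E_z\times E_z)=0$. In other words $|\sigma_z|\{g:gz\in Z^*\}=0$. The map $(g,z)\mapsto(g,gz)$ carries $|\tilde\sigma|$ to $dg\otimes|\sigma|$, so we conclude that $|\sigma|(Z^*)=0$.

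By Birkhoff's theorem, for $|\sigma|$-almost every $y$ the measure $\eta_y$ is the $A$-ergodic component of $y$, and $\eta_{wy}=w\eta_y$. So almost every ergodic component of $|\sigma|$ is invariant under $N$ or under $\bar N$. The density $d\sigma/d|\sigma|$ is $A$-invariant. Hence $\sigma=\sigma_1+\sigma_2$, with $\sigma_1$ invariant under $B$ and $\sigma_2$ under $\bar B$. The signed measure $\sigma'=\sigma_1+w\sigma_2$ is $B$-invariant and $m_K*\sigma'=0$. By Theorem \ref{thm:F}, $\sigma'=0$. Finally $2\sigma=\sigma+w\sigma=\sigma'+w\sigma'=0$.
\end{proof}

\begin{corollary}\label{cor:sl2}
Let $D=p_1-m_K$. If a signed measure $\sigma$ is invariant under $A$ and $w$, and $D*\sigma=0$, then $|\sigma|(Z^*)=0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:F}, $m_K*\sigma=m_K*\sigma'$ for a $B$-invariant signed measure $\sigma'$. Proposition \ref{prop:sl2} gives $2\sigma=\sigma'+w\sigma'$. By Mautner's lemma the $A$-ergodic components of $|\sigma'|$ are $N$-invariant. So $|\sigma'|(Z)=0$ and $|w\sigma'|(wZ)=0$.
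\end{proof}

\subsection{Products}
Let $G=\PSL(2,\R)^r$, with $K=K_1\times\dots\times K_r$. Let $\sigma$ be a signed measure invariant under the normalizer of $A$, with $m_K*\sigma=0$. Put $\sigma_j=m_{K_{j+1}}*\dots*m_{K_r}*\sigma$. Then $\sigma_0=0$, $\sigma_r=\sigma$ and $m_{K_j}*\sigma_j=\sigma_{j-1}$. Proposition \ref{prop:sl2}, applied to the $j$th factor, shows that $\sigma_{j-1}=0$ implies $\sigma_j=0$. This proves Theorem \ref{thm:surf}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $G$ is split, $\mu$ is a harmonic probability measure, and $\nu$ is an $A$-invariant lift of $\mu$. We first show that each ergodic component of $\nu$ is invariant under a conjugate of $U_J$ for some orthogonal $J$. We then use Section \ref{sec:surf} to remove the roots in $J$.

\subsection{Information along a root}
We write $\Info(\cdot\,;\cdot)$ for mutual information, measured in bits. Let $\eta$ be an $A$-invariant probability measure. Take a fair bit $\epsilon\in\{0,1\}$, a uniform $s\in[0,1]$ and a point $y$ with law $\eta$, all independent. For $\alpha\in\Sigma$ put
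\[
d_\alpha(\eta)=\Info\big(\epsilon\,;\,u_\alpha(\epsilon+s)y\big)\in[0,1].
\]
Mutual information is lower semicontinuous under weak convergence of joint laws. In particular $d_\alpha$ is a Borel function of $\eta$.

\begin{lemma}\label{lem:d}
\begin{enumerate}
\item $d_\alpha(\eta)=0$ if and only if $\eta$ is $N_\alpha$-invariant.
\item If the leafwise measures of $\eta$ along $N_\alpha$ are almost everywhere Dirac masses, then $d_\alpha(\eta)=1$.
\item $d_\alpha(\eta)$ is the average of $d_\alpha$ over the $A$-ergodic components of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $d_\alpha(\eta)=0$ exactly when $\int_0^1u_\alpha(s)\eta\,ds$ is $u_\alpha(1)$-invariant. In that case, conjugation by $A$ shows that $t^{-1}\int_0^tu_\alpha(s)\eta\,ds$ is $u_\alpha(t)$-invariant for every $t>0$. Taking $t=t_0/k$ and letting $k\to\infty$ gives $u_\alpha(t_0)\eta=\eta$. The converse is clear.

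(2) In this case there is a conull $\sigma$-compact set $E$ with $u_\alpha(t)E\cap E=\emptyset$ for all $t\ne0$; see \cite[Section 6]{EL}. So the point $u_\alpha(\epsilon+s)y$ determines $\epsilon$.

(3) Choose $a\in A$ contracting $N_\alpha$. The $A$-ergodic component $\mathcal E(y)$ is obtained almost everywhere by forming $\lim\frac1n\sum_{k<n}\delta_{a^ky}$ and then averaging this measure over large balls in $A$. This procedure is constant along $N_\alpha$-orbits. Hence $\mathcal E(y)$ is a function of $z=u_\alpha(\epsilon+s)y$. It is independent of $\epsilon$, so $\Info(\epsilon;z)=\Info(\epsilon;z\mid\mathcal E(y))$.
\end{proof}

\begin{proposition}\label{prop:ineq}
Let $\eta$ be an $A$-invariant probability measure with $m_K*\eta\le C\mu$. Write $d_\alpha=d_\alpha(\eta)$ and $\Sigma_0=\{\alpha:d_\alpha=d_{-\alpha}=0\}$. Then for every $H\in\mf a$,
\begin{equation}\label{eq:ineq}
\sum_{\alpha\in\Sigma\setminus\Sigma_0}(d_\alpha+d_{-\alpha}-1)\,|\alpha(H)|\le0 .
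\end{equation}
\end{proposition}

\begin{proof}
We show that every inner product $(\cdot,\cdot)$ on $\mf a^*$, with norm $\|\cdot\|$, satisfies
\begin{equation}\label{eq:norm}
\sum_{\alpha\in\Sigma}d_\alpha\|\alpha\|\le\sum_{\alpha\in\Sigma^+\setminus\Sigma_0}\|\alpha\| .
\end{equation}
Letting the norm tend to the seminorm $\alpha\mapsto|\alpha(H)|$ then gives \eqref{eq:ineq}. Below, $C$ denotes various constants independent of the large parameter $T$.

Put $r_\alpha=2^{-T\|\alpha\|}$. For a small $c>0$, let
\[
\mf b=\Big\{H+\sum_{\alpha\in\Sigma}x_\alpha X_\alpha:\ H\in\mf a,\ |H|\le c,\ |x_\alpha|\le c\,r_\alpha\Big\},\qquad\Bx=\exp\mf b .
\]
We have $r_\alpha r_\beta\le r_{\alpha+\beta}$ and $r_\alpha\le1$. So the Lie bracket is bounded, uniformly in $T$, for the norm with unit ball $c^{-1}\mf b$. By the Campbell--Hausdorff formula we can fix $c$, independently of $T$, so that $\Bx^2\subset\exp(3\mf b)$.

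Give a pair $(\alpha,j)$, with $\alpha\in\Sigma$ and $j\ge1$ an integer, the \emph{time} $j/\|\alpha\|$. List the pairs of time at most $T$ in nondecreasing order of time. If the $i$th pair is $(\alpha,j)$, put $g_i=u_\alpha(2^{-j}\epsilon_i)$, where $\epsilon_1,\dots,\epsilon_n$ are independent fair bits. Let $V$ be uniform in $\mf b$ and let $y$ have law $\eta$, independently of each other and of the bits. Put
\[
z=g_1\cdots g_n\exp(V)\,y,\qquad\Info_T=\Info(\epsilon_1,\dots,\epsilon_n\,;z).
\]

\emph{Lower bound.} By the chain rule,
\[
\Info_T=\sum_{i=1}^n\Info\big(\epsilon_i\,;\,g_i\cdots g_n\exp(V)y\big).
\]
Consider a term whose pair is $(\alpha,j)$, with time $t$. Define $H_\alpha\in\mf a$ by $\beta(H_\alpha)=(\beta,\alpha)/\|\alpha\|$. Then $\alpha(H_\alpha)=\|\alpha\|$. Since $\Sigma$ is reduced, $\beta(H_\alpha)<\|\beta\|$ for every other root $\beta$. The term does not change if we apply $a=\exp(t\log2\cdot H_\alpha)$ to its second argument, which then becomes
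\[
(ag_ia^{-1})\cdots(ag_na^{-1})\exp(\Ad(a)V)\,ay .
\]
Let both $t$ and $T-t$ tend to infinity.
\begin{itemize}
\item The factors belonging to $\alpha$ have product $u_\alpha(\epsilon_i+s')$, where $s'$ is independent of $\epsilon_i$ and tends in law to a uniform point of $[0,1]$.
\item The factors belonging to a root $\beta\neq\alpha$ have parameters with sum at most $2\cdot2^{-t(\|\beta\|-\beta(H_\alpha))}$, which tends to $0$.
\item For each root $\beta$, the $X_\beta$-coordinate of $\Ad(a)V$ is at most $c\,2^{-(T-t)\|\beta\|}$ in absolute value, and so tends to $0$.
\end{itemize}
The $\mf a$-component of $V$ and the element $a$ preserve $\eta$. So the joint law of the two arguments tends to the law defining $d_\alpha$. By lower semicontinuity, the term has lower limit at least $d_\alpha$. There are $\lfloor T\|\alpha\|\rfloor$ terms for each $\alpha$, and hence
\[
\liminf_{T\to\infty}\Info_T/T\ge\sum_{\alpha\in\Sigma}d_\alpha\|\alpha\| .
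\]

\emph{Upper bound.} Let $K_0$ be the stabilizer of $\eta$ in $K$. The Lie algebra of the stabilizer in $G$ contains $\mf a$, so it is the sum of $\mf a$ and the root spaces with $d_\alpha=0$. Hence the Lie algebra of $K_0$ is spanned by the $X_\alpha-X_{-\alpha}$ with $\alpha\in\Sigma_0$. Write $|\cdot|$ for Haar measure on $G$. If $c$ was chosen small enough, then
\[
|\Bx^2|\le C|\Bx|,\qquad m_K(\Bx)\ge C^{-1}\prod_{\alpha\in\Sigma^+}r_\alpha,\qquad
m_{K_0}(\Bx^2)\le C\prod_{\alpha\in\Sigma^+\cap\Sigma_0}r_\alpha .
\]
The function $g\mapsto m_K\{k:gk\in\Bx^2\}$ has integral $|\Bx^2|$ and is at least $m_K(\Bx)$ on $\Bx K$. So $|\Bx K|\le|\Bx^2|/m_K(\Bx)$. The function $1_\Bx*m_{K_0}$ vanishes outside $\Bx K$ and is at most $m_{K_0}(\Bx^2)$. Since $\eta=m_{K_0}*\eta$, the law $\eta_T$ of $\exp(V)y$ satisfies
\[
\eta_T\le\frac C{|\Bx|}\int_\Bx g\eta\,dg
\le\frac{C\,m_{K_0}(\Bx^2)}{|\Bx|}\int_{\Bx K}g(m_K*\eta)\,dg
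\le C\,\frac{m_{K_0}(\Bx^2)}{m_K(\Bx)}\,\mu .
\]
The last step uses the hypothesis and \eqref{eq:harnack}.

The products $g_1\cdots g_n$ stay in a fixed compact set. By \eqref{eq:harnack} again, every conditional law of $z$ given the bits is at most $C\prod_{\alpha\in\Sigma^+\setminus\Sigma_0}r_\alpha^{-1}$ times $\mu$. Mutual information is at most the mean relative entropy of these conditional laws with respect to any probability measure. Therefore
\[
\Info_T\le T\sum_{\alpha\in\Sigma^+\setminus\Sigma_0}\|\alpha\|+C,
\]
and \eqref{eq:norm} follows.
\end{proof}

\subsection{The roots of an ergodic component}
We quote the high entropy theorem of Einsiedler and Katok \cite[Theorem 8.5 and Proposition 8.8]{EK2}. It is proved there for locally free actions on general locally compact spaces; compare \cite[Section 2.3]{ABZ}. For split groups it has the following form.

\begin{theorem}[\cite{EK2}]\label{thm:EK}
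Let $\eta$ be an ergodic $A$-invariant probability measure on $Y$, and let $\alpha$, $\beta$ and $\alpha+\beta$ be roots. If the leafwise measures of $\eta$ along $N_\alpha$ and along $N_\beta$ are almost everywhere not Dirac masses, then $\eta$ is $N_{\alpha+\beta}$-invariant.
\end{theorem}

\begin{proposition}\label{prop:roots}
For almost every $A$-ergodic component $\eta$ of $\nu$, there are $w\in M'$ and an orthogonal set $J\subset\Pi$ with the following properties. The measure $w^{-1}\eta$ is $U_J$-invariant, and it is invariant under none of the groups $N_{\pm\gamma}$, $\gamma\in J$. The pair $(w,J)$ can be chosen to be a Borel function of $\eta$ with finitely many values.
\end{proposition}

\begin{proof}
Put $S=\{\alpha:d_\alpha(\eta)<1\}$ and $R=\{\alpha:d_\alpha(\eta)=0\}\subset S$. By Lemma \ref{lem:d} and Theorem \ref{thm:EK},
\begin{equation}\label{eq:closed}
(S+S)\cap\Sigma\subset R .
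\end{equation}
Fix a value of $(S,R)$ that occurs with positive probability, and let $\eta'$ be the normalized average of the corresponding components. By Lemma \ref{lem:d}(3), $\eta'$ has the same sets $S$ and $R$. Also $m_K*\eta'\le C\mu$, so \eqref{eq:ineq} holds for $\eta'$, with $\Sigma_0=R\cap-R$. Put
\[
e_\alpha=d_\alpha(\eta')+d_{-\alpha}(\eta')-1,\qquad\Theta=(S\cap-S)\setminus\Sigma_0 .
\]
If $\gamma\in\Theta$, then $e_\gamma>-1$. If $\alpha\notin S\cap-S$, then $e_\alpha\ge0$, with equality only if $\alpha\in R\cup-R$. If $\alpha\notin S\cup-S$, then $e_\alpha=1$.

First, each $\gamma\in\Theta$ is orthogonal to every $\beta\in S\cap-S$ other than $\pm\gamma$. Otherwise we may assume that $\beta+\gamma$ is a root. Then \eqref{eq:closed} gives $\pm(\beta+\gamma)\in R$. Applying it again gives $\pm\gamma\in R$, contrary to $\gamma\notin\Sigma_0$.

Next we show that $\Psi=(\Sigma\cap\spn\Theta)\setminus\Theta$ is empty. Root strings are unbroken, so \eqref{eq:closed} shows that $S$ is stable under the reflections $s_\gamma$, $\gamma\in\Theta$. These reflections commute, and their product acts as $-1$ on $\spn\Theta$. Thus a root $\alpha\in\Psi$ lies in $S$ only if it lies in $S\cap-S$, which the previous paragraph excludes. So $e_\alpha=1$ on $\Psi$.

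Suppose that $\alpha\in\Psi$. Choose $\gamma\in\Theta$ not orthogonal to $\alpha$, and take $H=\gamma^\vee$ in \eqref{eq:ineq}. The roots $\pm\gamma$ contribute $4e_\gamma>-4$. The four distinct roots $\pm\alpha,\pm s_\gamma\alpha\in\Psi$ contribute at least $4$. The other roots in $\Theta$ contribute $0$, and all remaining terms are nonnegative. This contradicts \eqref{eq:ineq}, so $\Psi=\emptyset$.

Now let $\alpha\notin\Sigma_0\cup\Theta$. Then $\alpha\notin\spn\Theta$, so there is an $H$ killed by $\Theta$ with $\alpha(H)\ne0$. For this $H$ all terms in \eqref{eq:ineq} are nonnegative, which forces $e_\alpha=0$. We have proved that
\begin{equation}\label{eq:cover}
\Sigma=R\cup-R\cup\Theta .
\end{equation}

In particular $S$ is a closed set of roots with $S\cup-S=\Sigma$. By \cite[Chapter VI, \S1.7]{Bo}, after applying an element of $W$ we have $\Sigma^+\subset S$, and $S\cap-S$ is the root system generated by a subset of $\Pi$. Each pair $\{\pm\gamma\}\subset\Theta$ is an irreducible component of this system. So $\Theta=J\cup-J$ for an orthogonal set $J\subset\Pi$. A root $\alpha\in\Sigma^+\setminus J$ lies either in $\Sigma_0$ or in $S\setminus-S$. In both cases $\alpha\in R$, using \eqref{eq:cover} in the second. This gives invariance under $U_J$.

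Finally, if some $\gamma\in J$ lies in $R$, delete it from $J$. If $-\gamma\in R$, apply $w_\gamma$ and then delete $\gamma$. This is permitted because $w_\gamma$ normalizes $U_J$ and commutes with $G_{\gamma'}$ for the other $\gamma'\in J$. All our choices depend only on $(S,R)$.
\end{proof}

\subsection{The remaining simple roots}
For each orthogonal $J$, integrate the measures $w^{-1}\eta$ of Proposition \ref{prop:roots} over the components $\eta$ with that value of $J$, and average the result over $M$. We obtain $MAU_J$-invariant measures $\nu_J$ with $\sum_Jm_K*\nu_J=\mu$.

\begin{proposition}\label{prop:J}
If $J\neq\emptyset$, then $\nu_J=0$.
\end{proposition}

\begin{proof}
Replace $\nu_\emptyset$ by the signed measure $\nu_\emptyset-\hat\mu$, so that
\begin{equation}\label{eq:sum}
\sum_{J'}m_K*\nu_{J'}=0 .
\end{equation}
Suppose that $J\ne\emptyset$ is maximal under inclusion among the sets with $\nu_J\ne0$. For $\gamma\in J$, let $D_\gamma$ be the signed measure on $G_\gamma$ given by Corollary \ref{cor:sl2}. Let $D_J$ be the convolution of these commuting measures.

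\emph{Step 1. There is a $K_J$-bi-invariant probability measure $\kappa$ on $G_J$ with $\kappa*D_J*\nu_J=0$.}

Let $m_T$ be normalized Haar measure on the set of $b\in A^J$ with $T\le\beta(\log b)\le2T$ for all $\beta\in\Pi\setminus J$. We apply $D_J*m_T$ to \eqref{eq:sum} and let $T\to\infty$. Almost every $k\in K$ can be written as $k=\bar u\,l(k)\,u$, with $\bar u\in\bar U_J$, $l(k)\in L_J$ and $u\in U_J$. Then
\[
bk\nu_{J'}=(b\bar ub^{-1})\,l(k)\,bu\nu_{J'},
\]
and $b\bar ub^{-1}$ tends to the identity uniformly on the support of $m_T$.

Suppose that $J'\ne J$ and $\nu_{J'}\neq0$. By maximality there is a root $\gamma\in J\setminus J'$. Let $\sigma$ be a weak limit point of $m_T*u\nu_{J'}$. It is $U_{J'}$-invariant, because $U_{J'}$ is normal in $B$. In particular it is $N_\gamma$-invariant.

We check that $\sigma$ is also $A$-invariant. Given $a\in A$, let $a'\in A^J$ be the element on which the roots in $\Pi\setminus J$ take the same values as on $a$. The conjugates of $u\in U_J$ by $ab$ and by $a'b$ agree modulo $[N,N]\subset U_{J'}$. So $abu\nu_{J'}=a'bu\nu_{J'}$. The measures $m_T$ are asymptotically $A^J$-invariant, and hence $a\sigma=\sigma$.

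Write $l(k)=l_\gamma l'$ with $l_\gamma\in G_\gamma$ and $l'\in G_{J\setminus\{\gamma\}}MA^J$. The element $l'$ normalizes $A_\gamma N_\gamma$, so $l'\sigma$ is $A_\gamma N_\gamma$-invariant. Since $G_\gamma=K_\gamma A_\gamma N_\gamma$, the measure $m_{K_\gamma}*gl'\sigma$ does not depend on $g\in G_\gamma$. Now $D_\gamma$ is left $K_\gamma$-invariant and has total mass zero, so $D_\gamma*l(k)\sigma=0$. Thus $D_J*m_T*k\nu_{J'}\to0$ weakly for almost every $k$. By dominated convergence, $D_J*m_T*m_K*\nu_{J'}\to0$.

For $J'=J$ we have $bu\nu_J=\nu_J$, so $m_T*m_K*\nu_J\to\int_Kl(k)\nu_J\,dk$. The law of $l(k)$ is $K_J$-bi-invariant, and $m_{K_J}*\nu_J$ is invariant under $K_JMA^J$. Hence the limit equals $\kappa*\nu_J$, where $\kappa$ is the $K_J$-bi-invariant measure on $G_J$ having the same image as that law in $G_J/K_J=L_J/K_JMA^J$. Bi-invariant measures on $G_J$ commute, so Step 1 follows.

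\emph{Step 2. $D_J*\nu_J=0$.}

For $\lambda$ in the complex span of $J$, the spherical transform of $\kappa$ is
\[
\hat\kappa(\lambda)=\int_Ke^{-(\lambda+\rho_J)(h(l(k)^{-1}))}\,dk .
\]
From $k(\bar u)=\bar u\,(e^{h(\bar u)}n(\bar u))^{-1}$ we get $h(l(k(\bar u))^{-1})=h(\bar u)$. So \eqref{eq:K} gives
\[
\hat\kappa(\lambda)=c^J(\lambda+\rho-\rho_J).
\]
Consider the tube where $\operatorname{Re}\lambda$ lies in the convex hull of $W_J\rho_J$. There $\operatorname{Re}(\lambda+\rho-\rho_J)$ lies in the convex hull of $W_J\rho$, so its value on $\alpha^\vee$ is at least $1$ for every $\alpha\in\Sigma^+\setminus J$. By \eqref{eq:GK} and Stirling's formula, $1/\hat\kappa$ is holomorphic and of polynomial growth on a slightly larger tube. It is also $W_J$-invariant.

Let $q_t$ be the heat kernel of $G_J/K_J$. The function $\hat q_t/\hat\kappa$ is $W_J$-invariant, holomorphic and rapidly decreasing on the larger tube. By the theorem of Trombi and Varadarajan (see \cite{An}), any such function is the spherical transform of an integrable bi-invariant function $\psi_t$. Thus $q_t=\psi_t*\kappa$, and $q_t*D_J*\nu_J=0$ by Step 1. Now let $t\to0$.

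\emph{Step 3. $\nu_J=0$.}

For $\gamma\in J$, let $Z_\gamma$ and $Z_\gamma^*$ be the sets of Section \ref{ss:sl2} for the action of $G_\gamma$. The set $Z^*_\gamma$ is invariant under $A$, under $w_\gamma$, and under $G_{\gamma'}$ for the other $\gamma'\in J$. Let $\sigma$ be the average of $\nu_J$ over the finite group generated by the $w_\gamma$, $\gamma\in J$. Then $D_J*\sigma=D_J*\nu_J=0$.

Convolution by $D_\gamma$ and restriction to $Z_\gamma^*$ commute with the actions of the other $G_{\gamma'}$. So Corollary \ref{cor:sl2} allows us to replace, for one $\gamma$ at a time, convolution by $D_\gamma$ with restriction to $Z_\gamma^*$. We obtain
\[
\sigma\Big(\bigcap_{\gamma\in J}Z^*_\gamma\Big)=0 .
\]

On the other hand, let $\eta$ be a typical $A$-ergodic component of $\nu_J$, and let $\gamma\in J$. The set of points whose $A_\gamma$-ergodic component is $N_\gamma$-invariant is $A$-invariant. It is $\eta$-null, since otherwise $\eta$ would be $N_\gamma$-invariant. So $\eta(Z_\gamma)=1$. The same argument applies to $w_\gamma\eta$, because $\eta$ is not $N_{-\gamma}$-invariant. Thus $\eta(Z^*_\gamma)=1$. Hence $\nu_J$ and $\sigma$ are carried by $\bigcap_\gamma Z^*_\gamma$, and they vanish. This contradicts the choice of $J$.
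\end{proof}

\subsection{End of the proof}
By Propositions \ref{prop:roots} and \ref{prop:J}, almost every ergodic component of $\nu$ is invariant under $wANw^{-1}$ for some $w\in W$. Grouping the components by $w$ gives $\nu=\sum_w\nu_w$.

If $\nu$ is $M$-invariant, we may average each $\nu_w$ over $M$. Then $\sum_ww^{-1}\nu_w$ is a $B$-invariant lift of $\mu$, so it equals $\hat\mu$. If $\mu$ is ergodic, Theorem \ref{thm:F} shows that each $w^{-1}\nu_w$ is a multiple of $\hat\mu$, which is (1). Averaging $\nu$ over $W$ gives $|W|^{-1}\sum_ww\hat\mu$, which proves (2). \qed

\section{Measures invariant under the horospherical group}\label{sec:horo}

We now prove the positive part of Theorem \ref{thm:horo}. Here $G$ is arbitrary, and the tools are the classical ones for the horocycle transform. Let $\sigma$ be an $MA'N$-invariant signed measure with $m_K*\sigma=0$. We must show that $\sigma=0$.

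\subsection{Translates of $\sigma$ have zero projection}
Fix $f\in C(Y)$ and put $u(H)=\int f\,d(m_K*e^H\sigma)$. This is a bounded continuous function on $\mf a$, periodic under $\log A'$. For every $K$-bi-invariant $\varphi\in C_c^\infty(G)$ we have $\varphi*\sigma=\varphi*m_K*\sigma=0$. In Iwasawa coordinates this gives
\[
\int_{\mf a}e^{\rho(H)}u(H)\,\mathcal A\varphi(H)\,dH=0,\qquad
\mathcal A\varphi(H)=e^{\rho(H)}\int_N\varphi(e^Hn)\,dn .
\]
The Abel transform $\mathcal A$ maps these functions $\varphi$ onto the $W$-invariant functions in $C_c^\infty(\mf a)$ \cite[Chapter IV, \S7]{He}. Hence
\begin{equation}\label{eq:rel}
\sum_{w\in W}e^{w\rho}\,u_w=0,
\end{equation}
where $u_w(H)=u(w^{-1}H)$ is bounded and periodic under $w\log A'$.

Suppose that $u\ne0$. Among all nontrivial relations \eqref{eq:rel} in which each $u_w$ is bounded and periodic under $w\log A'$, choose one with the fewest nonzero terms. It has nonzero terms with two indices $w_1\ne w_2$. For $H_0\in\log A'$, the operator
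\[
v\mapsto v(\,\cdot+w_1H_0)-e^{\rho(H_0)}v
\]
turns it into a relation of the same kind and kills the term with index $w_1$. By minimality it kills every term. In particular
\[
e^{\rho(w_2^{-1}w_1H_0)}\,u_{w_2}(\,\cdot+w_1H_0)=e^{\rho(H_0)}\,u_{w_2}.
\]
Comparing sup norms gives $w\rho(H_0)=\rho(H_0)$ for $w=w_1^{-1}w_2$. Exchanging $w_1$ and $w_2$ gives $w^{-1}\rho(H_0)=\rho(H_0)$. This contradicts nonresonance. So $u=0$, and $m_K*a\sigma=0$ for all $a\in A$.

\subsection{A Tauberian argument}
Let $H\in\mf a$ and $b\in A$. The measure $b^{-1}e^H\sigma$ is $MN$-invariant, and $k(\bar n)\in\bar ne^{-h(\bar n)}N$. So \eqref{eq:K} with $J=\emptyset$ gives
\[
0=b\,(m_K*b^{-1}e^H\sigma)=\int_{\bar N}(b\bar nb^{-1})\,e^{H-h(\bar n)}\sigma\;e^{-2\rho(h(\bar n))}\,d\bar n .
\]
Let $b$ tend to infinity along a ray in the open positive chamber, so that $b\bar nb^{-1}$ tends to the identity. For $f\in C(Y)$, the bounded continuous function $F(H)=\int f\,d(e^H\sigma)$ therefore satisfies $F*\tau=0$, where $\tau$ is the image of $e^{-2\rho(h(\bar n))}d\bar n$ under $h$. The Fourier transform of the probability measure $\tau$ is $\lambda\mapsto c^\emptyset(\rho+i\lambda)$, which has no zeros on $\mf a^*$. Wiener's Tauberian theorem gives $F=0$. Hence $\sigma=0$. \qed

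\section{Applications and related results}\label{sec:app}

\subsection{Holonomy invariant measures}
The harmonic measures that come from invariant transverse measures are those for which $\hat\mu$ is $G$-invariant \cite[Theorem 2]{CM}. For them the Weyl group ambiguity disappears.

\begin{corollary}
If $G$ is split and $\mu$ is holonomy invariant, then $\hat\mu$ is the only $A$-invariant lift of $\mu$. In particular, on a locally symmetric space of finite volume with $G$ split, the Haar measure is the only invariant measure of the Weyl chamber flow that projects to the volume.
\end{corollary}

\begin{proof}
Let $\nu$ be such a lift. By Theorem \ref{thm:main}(2), the average of $\nu$ over the finite group $M'$ is $\hat\mu$. So $\nu=f\hat\mu$ with $f$ bounded and $A$-invariant. By Mautner's lemma, $f$ is invariant under every root group, and hence under $G$. Therefore $\nu=m_K*\nu=\hat\mu$.
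\end{proof}

\subsection{A second horocycle invariant lift}
We now prove the last assertion of Theorem \ref{thm:horo}. Let $G=\PSL(2,\R)$, so that $M$ is trivial. Let $Y_0=G/\PSL(2,\Z)$ be the space of unimodular lattices in $\R^2$, with Haar probability measure $\mu_0$.

The radial function $\psi(v)=(2\pi|v|^2-1)e^{-\pi|v|^2}$ has Fourier transform $-\psi$. The dual of a lattice $\Delta\in Y_0$ is a rotation of $\Delta$. So Poisson summation gives $\sum_{v\in\Delta}\psi(v)=0$, and thus $\sum_{v\ne0}\psi(v)=1$. Grouping the vectors by direction, we obtain
\begin{equation}\label{eq:unity}
\sum_{\pm v\in\Delta\text{ primitive}}\varphi(|v|^2)=1,\qquad
\varphi(t)=\sum_{n\ne0}(2\pi n^2t-1)e^{-\pi n^2t}.
\end{equation}
The function $\varphi$ is positive. For $t\ge1/(2\pi)$ this can be seen term by term. For $t<1/(2\pi)$, differentiating the theta inversion formula gives
\[
\varphi(t)=1-4\pi t^{-3/2}\sum_{n\ge1}n^2e^{-\pi n^2/t}.
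\]
The subtracted quantity is increasing in this range, and it is less than $10^{-6}$ at $t=1/(2\pi)$.

The space $G/N(\Z)$ of pairs $(\Delta,\pm v)$, with $v$ primitive, covers $Y_0$. Its invariant measure is $m_K*\tau$, where $\tau$ is a multiple of $e^{2\rho(H)}dH\,dn$ on $AN/N(\Z)$. The measure $\varphi(|v|^2)\tau$ is $N$-invariant. Let $\nu_0$ be its image in $Y_0$. By \eqref{eq:unity}, $m_K*\nu_0=\mu_0$. But $\nu_0$ is carried by the lattices that contain a nonzero horizontal vector, so it is singular with respect to $\mu_0$.

Finally, let $Y_1$ be the one-point compactification of $Y_0$, and put $Y=Y_1\times G/\Lambda$ as in Section \ref{ss:cpt}. Then $K\backslash Y$ is a compact lamination by hyperbolic surfaces, namely the suspension of the action of $\Lambda$ on $Y_1$. The products of $\mu_0$ and of $\nu_0$ with the Haar measure of $G/\Lambda$ are two distinct $N$-invariant lifts of the same harmonic measure. \qed

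\medskip
For $G=\PSL(2,\R)$ every nontrivial subgroup of $A$ is nonresonant. So the hypothesis on $A'$ in Theorem \ref{thm:horo} is optimal for surface laminations.

\end{document}
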